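\documentclass[12pt]{article}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.6in}
\begin{center}
{\Large \bf Minimal width of the triangle-singularity peak in\\[4pt]
$e^+e^- \to B_1(5721) \bar B \to Z_b \, \pi$ and the $\Upsilon(6S)$}
\end{center}
\vspace{0.4in}

\begin{abstract}
The peak at 11.00\,GeV in the production of bottomonium and two pions has been attributed to a triangle singularity in $e^+e^- \to B_1(5721) \bar B \to Z_b(10610)\,\pi$. The original estimate keeps only the absorptive part of the loop and treats the $Z_b$ as a stable bound state. We keep the complete nonrelativistic loop and allow arbitrary contact rescattering of the $B^* \bar B$ pair, with any poles and any number of coupled channels. We prove that the resulting peak in the total energy is never narrower than $\sqrt{3}\,\Gamma$, where $\Gamma$ is the width of the unstable particle in the loop, and that this constant is optimal. If the loop interferes with an arbitrary constant background, a symmetric peak is still no narrower than $4\Gamma/3$. For the $B_1(5721)$ these limits are 52\,MeV and 40\,MeV, while the reported width of the $\Upsilon(6S)$ is $24^{+8}_{-6}$\,MeV. The limits follow from inequalities between cross sections at three energies, which can be tested without a model of the $Z_b$ resonances.
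\end{abstract}
\end{titlepage}

The cross sections for $e^+e^- \to h_b(kP) \pi \pi$ and $e^+e^- \to \Upsilon(nS) \pi \pi$ have a peak, $\Upsilon(6S)$, at $11000 \pm 4\,$MeV with a width of $24^{+8}_{-6}\,$MeV~\cite{belleh,belleu,pdg}. The former processes appear to go entirely through the $Z_b$ resonances~\cite{belleh,bellez}. The peak lies within a few MeV of the $B_1(5721) \bar B$ threshold, where a triangle singularity is possible~\cite{whz}. Bondar and Voloshin~\cite{bv} proposed that this singularity generates the peak: the $B_1$ decays into $B^* \pi$, and the $B^*$ binds with the spectator $\bar B$ into the $Z_b(10610)$. They evaluated the absorptive part of the amplitude for a stable $Z_b$ with binding energies from 0.5 to 2\,MeV. That calculation is too specific to test the idea, since the $Z_b(10610)$ is unstable, need not be a bound state, and couples to other channels. In fact, production of the $Z_b(10610)$ alone is disfavored at 3.3 standard deviations~\cite{belleh}. Later work on the $\Upsilon(6S)$ has considered loops with broad excited $B$ mesons~\cite{wcg} and a $B_1 \bar B^{(*)}$ molecule~\cite{lch}.

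More generally, it is well known that the width of an internal particle smears a triangle singularity~\cite{gls}. The effects of this width~\cite{dz,dso}, of the vertices~\cite{wlz} and of repeated rescattering~\cite{sfdm} have been computed for particular amplitudes. For two-body cusps it has been argued that a pronounced narrow peak in the elastic channel requires a pole~\cite{ghwz}. We are not aware of a lower limit on the width of a triangle peak that holds for all rescattering amplitudes. Here we derive such a limit. Let $\Gamma$ be the width of the $B_1$, and let $\sigma(E)$ be the cross section for any set of inelastic channels of the $B^* \bar B$ rescattering, with the squared $e^+e^- \to B_1 \bar B$ vertex $|C(E)|^2$ divided out. Our results are as follows.
\renewcommand{\theenumi}{\it \roman{enumi}}%
\begin{enumerate}
\item For any contact rescattering, any energy $E$ and any $a,b>0$,
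\be
\sigma(E-a)^{\frac{b}{a+b}} \; \sigma(E+b)^{\frac{a}{a+b}} \; \ge \; \frac{\sigma(E)}{\sqrt{1+4ab/\Gamma^2}}~.
\label{main}
\ee
Hence every peak has a full width at half maximum $W \ge \sqrt{3}\,\Gamma$. The constant cannot be increased.
\item If an arbitrary energy-independent amplitude is added coherently to the loop in each final state, then for any $\Delta>0$
\be
\frac{\sigma(E-\Delta)+\sigma(E+\Delta)}{2} \; \ge \; \frac{\sigma(E)}{\max \left( 2,\; 1+ 9\Delta^2/4\Gamma^2 \right)}~.
\label{bkg}
\ee
Hence at least one of the two half-widths of a peak is $2\Gamma/3$ or more, and a symmetric peak has $W \ge 4\Gamma/3$.
\item For forces of arbitrary range, and without background, the production of a bound state with a nonnegative momentum-space wave function obeys the weaker limit $W > 0.82\,\Gamma$.
\end{enumerate}

The scope of these statements should be made clear. We work in the framework of Ref.~\cite{bv}. The heavy mesons are nonrelativistic, the width $\Gamma$ is constant, and the variation of the pion momentum with $E$ across the peak is neglected. The $B_1 \bar B$ pair is assumed to be produced in the $S$ wave, which requires a violation of heavy quark spin symmetry~\cite{lv}. The pion from the $B_1$ is treated as distinguishable from the products of the rescattering. Within this framework the inequalities are exact, and the corrections to it are discussed at the end. The inequalities concern the dependence on the total energy. They do not restrict peaks in the invariant mass of the rescattering pair.

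We start with the amplitude. Let $E$ be measured from the $B_1 \bar B$ threshold at 11006\,MeV, and let $M_1 \approx 5495\,$MeV and $M \approx 5300\,$MeV be twice the reduced masses of $B_1 \bar B$ and $B^* \bar B$. We define
\be
z=E+iy~, \qquad y=\frac{\Gamma}{2}~, \qquad p=\sqrt{M_1 z}~, \qquad l=\sqrt{M \,[m-M(B)-M(B^*)]}~,
\ee
where $m$ is the invariant mass recoiling against the pion. The momentum $p$ lies in the open first quadrant. The momentum $l$ is positive above the $B^* \bar B$ threshold, and $l=i\kappa$ with $\kappa>0$ below it. Emission of a pion with momentum $\vec k$ shifts the relative momentum of the heavy mesons by $\vec q \approx \vec k/2$, and the pion vertex factors out for both $S$- and $D$-wave decay. The loop is then the overlap of two outgoing spherical waves:
\be
\int \! \frac{d^3P}{(2\pi)^3} \, \frac{1}{(P^2-p^2)\,[(\vec P-\vec q\,)^2-l^2-i0]}
= \frac{1}{4\pi} \int_0^\infty \! dr \; e^{i(p+l)r} \, \frac{\sin qr}{qr} = \frac{w(z)}{8\pi q}~,
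\label{loop}
\ee
with
\be
w(z) = U+iV = i \, \log \frac{\lambda+q}{\lambda-q}~, \qquad \lambda=p+l~.
\label{w}
\ee
This is a form of the known nonrelativistic triangle function~\cite{ghlmz,gls}. Since $\lambda$ lies in the open first quadrant, $0<U<\pi$ and $V>0$. The function $w$ is analytic and one-to-one for ${\rm Im}\,z>0$.

Everything that happens from the first $B^* \bar B$ interaction on is described by a transition amplitude that depends on $m$ but not on $E$. It may contain bound, virtual or resonant poles. It may also contain transitions to $B^* \bar B^*$, and thus the $Z_b(10650)$. Labelling the final states by $f$, we therefore have
\be
\sigma(E) = \sum_f \left| \, T_f \, w(z;\, l_f, q_f) + c_f \, \right|^2~,
\label{sig}
\ee
where the sum includes integration over the angles and over a fixed range of $m$. The pion vertex and the phase space are absorbed in $T_f$, and $c_f$ is a possible background. We assume nothing about the complex numbers $T_f$ and $c_f$, and $q_f>0$ may differ between final states. Statement ({\it i}) refers to $c_f=0$.

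The calculation of Ref.~\cite{bv} corresponds to a single term with $l=i\kappa$. In that case $2V$ vanishes on the negative real axis of $z$ and equals the logarithm $L(p)$ of Ref.~\cite{bv} on the positive one. Since $V$ is bounded and harmonic, the Breit-Wigner average $\Phi(E)$ used there satisfies $|\Phi|=2V(z)$, and the complete amplitude replaces $\Phi^2$ by $\Phi^2+4U^2$. The added term is not small, as was found for $e^+e^- \to X(3872)\gamma$ in Ref.~\cite{bhi}. For $\Gamma=30\,$MeV, $q=181\,$MeV and $\kappa=73\,$MeV, Eq.(\ref{w}) gives $U=0.868$ and $V=0.535$ at $E=0$, so that the cross section grows by a factor of 3.6. It also gives $|w|^2=0.53$, 1.09 and 0.56 at $E=-26$, 5 and 40\,MeV, which corresponds to $W \approx 66\,$MeV. The question is whether any other choice of the $T_f$ can make the peak much narrower.

Both proofs use the curve traced in the $(U,V)$ plane by the boundary value $w(t) \equiv w(t+i0)$ as $t$ runs over the real axis. The curve starts and ends at the origin. We first show that the ratio $\rho=V/U$, which may be infinite, satisfies
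\be
\rho(t) \le 2 \, \rho(t') \qquad {\rm for} \quad t<t'~.
\label{mono}
\ee
The values $l=0$ and $l=q$ need not be considered, since for $\Gamma>0$ the final inequalities are continuous in $l$. From
\be
\frac{dw}{dz} = - \frac{i \, q \, M_1}{p \, (\lambda^2-q^2)}
\ee
the direction of the tangent is $\theta=3\pi/2-\arg p-\arg(\lambda^2-q^2)$. For $t<0$ we write $p=i\eta$, so that $\eta$ decreases as $t$ grows.

If $l=i\kappa$, then $\theta=0$ for $t<0$. For $t>0$ the quantity $\cot \arg(\lambda^2-q^2)=(p^2-\kappa^2-q^2)/(2\kappa p)$ increases from $-\infty$ to $+\infty$, so that $\theta$ grows from $\pi/2$ to $3\pi/2$. If $l>q$, then for $t<0$
\be
\theta=\pi-\arctan \frac{\eta}{l-q}-\arctan \frac{\eta}{l+q}
\ee
grows from 0 to $\pi$, while $\theta=3\pi/2$ for $t>0$. In both cases the tangent turns monotonically through $3\pi/2$, and the corner at the origin supplies the remaining $\pi/2$. The closed curve is thus convex. The polar angle of its points, seen from the origin, is nondecreasing, and Eq.(\ref{mono}) holds even without the factor of 2.

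In the remaining case $0<l<q$ the triangle singularity lies on the real axis, at $t_\triangle=(q-l)^2/M_1$, and the curve is not convex. For $t<0$,
\be
V=\frac{1}{2} \log \frac{(q+l)^2+\eta^2}{(q-l)^2+\eta^2}
\ee
increases from 0 to $V_0=\log[(q+l)/(q-l)]$. Inverting Eq.(\ref{w}) gives $\lambda=q \coth[(V-iU)/2]$, and the condition ${\rm Re}\,\lambda=l$ becomes $q \sinh V=l\,(\cosh V-\cos U)$. Since $q/l=\coth(V_0/2)$, this is equivalent to
\be
U=\frac{\pi}{2}-\arcsin \frac{\sinh(V_0/2-V)}{\sinh(V_0/2)}~.
\label{scurve}
\ee
Thus $U$ increases with $V$ and takes the values $0,\,\pi/2,\,\pi$ at $V=0,\,V_0/2,\,V_0$. It is concave on the first half of this range and convex on the second. On the first half, concavity implies that $\rho$ increases up to $V_0/\pi$. On the second half, convexity gives $\pi/2 \le U \le \pi V/V_0$, and therefore $V_0/\pi \le \rho \le 2V_0/\pi$. For $0<t<t_\triangle$ one has $U=\pi$, and $V$ increases from $V_0$ to infinity. For $t>t_\triangle$ one has $U=0$, so that $\rho=\infty$, and $V$ decreases to zero. Let $\rho_0=V_0/\pi$ on the second half of the arc (\ref{scurve}) and $\rho_0=\rho$ elsewhere. Then $\rho_0$ is nondecreasing and $\rho_0 \le \rho \le 2\rho_0$, which proves Eq.(\ref{mono}).

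We now prove Eq.(\ref{main}). A function $G(z)$ that is analytic in the upper half-plane and has $0<\arg G<\pi$ there is determined, up to a constant factor, by its boundary phase~\cite{ad}:
\be
\log|G(z)| = {\rm const} + \int_{-\infty}^{\infty} \! dt \; \xi(t) \left[ \frac{\partial}{\partial t} \log|z-t| - \frac{t}{1+t^2} \right],
\label{rep}
\ee
where $\pi \xi(t)=\arg G(t+i0)$. We apply this to $G=w^2$, for which $\xi=(2/\pi)\arctan\rho$. Using $\arctan 2x \le 2 \arctan x$ for $x=\rho(t')$ and for $x=1/\rho(t)$, we obtain from Eq.(\ref{mono})
\be
\xi(t) \le 2\,\xi(t')~, \qquad 1-\xi(t') \le 2\,[1-\xi(t)] \qquad {\rm for} \quad t<t'~.
\label{xi}
\ee
Set $\alpha=b/(a+b)$, $\beta=a/(a+b)$ and $X=ab/y^2=4ab/\Gamma^2$. Equation (\ref{rep}) gives
\be
D \equiv \log \frac{|G(z)|}{|G(z-a)|^\alpha \, |G(z+b)|^\beta} = - \int \! dt \; \xi(t) \, K'(t)~, \qquad
K=\frac{1}{2} \log \frac{g_-^\alpha \, g_+^\beta}{g_0}~.
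\label{D}
\ee
Here $g_j=|\zeta_j|^2$, with $\zeta_0=z-t$, $\zeta_-=\zeta_0-a$ and $\zeta_+=\zeta_0+b$.

The kernel obeys
\be
|K(t)| \le \bar K \equiv \frac{1}{2} \log(1+X)~.
\label{Kbar}
\ee
The upper limit follows from $g_-^\alpha g_+^\beta \le \alpha g_-+\beta g_+=g_0+ab$ and $g_0 \ge y^2$. For the lower limit, let $x_\pm={\rm Re}\,\zeta_\pm$ and $\zeta'=\alpha\zeta_++\beta\zeta_-$. Then $\alpha g_++\beta g_-=|\zeta'|^2+ab$ and $\zeta_0\zeta'=\zeta_-\zeta_++ab$, so that
\be
g_0 \, (\alpha g_++\beta g_-) = g_-g_+ + ab \left[ \, 2x_-x_+-2y^2+g_0+ab \, \right].
\ee
Since $g_0+ab \le x_-^2+x_+^2+y^2$ and $2x_-x_+ \le y^2+x_-^2x_+^2/y^2$, the square bracket does not exceed $g_-g_+/y^2$. The geometric mean is at least the harmonic mean, and so $g_-^\alpha g_+^\beta \ge g_-g_+/(\alpha g_++\beta g_-) \ge g_0/(1+X)$. This establishes Eq.(\ref{Kbar}).

At large $|t|$ one has $K \approx -ab/(2t^2)$, while $K(E)>0$. The derivative $K'$ is a rational function with the sixth-degree denominator $g_-g_0g_+$, and it falls as $t^{-3}$, so its numerator is cubic. Therefore $K$ has exactly three extrema: a minimum $-K_1<0$, a maximum $K_0>0$ and a minimum $-K_2<0$, in that order. They divide the real axis into four intervals. Let $\xi_1,\ldots,\xi_4$ be the averages of $\xi$ over these intervals, from left to right, with the weight $|K'|$. Then
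\be
D = K_1 \, (\xi_1-\xi_2) + K_0 \, (\xi_3-\xi_2) + K_2 \, (\xi_3-\xi_4)~.
\label{three}
\ee
By Eq.(\ref{xi}), $\xi_1-\xi_2 \le \xi_2$ and $\xi_3-\xi_4 \le 1-\xi_3$. If $\xi_3 \ge \xi_2$, it follows that
\be
D \le \bar K \, [\, \xi_2+(\xi_3-\xi_2)+(1-\xi_3) \,] = \bar K~.
\ee
If $\xi_3<\xi_2$, the middle term in Eq.(\ref{three}) is negative, and $0 \le \xi \le 1$ gives $D \le \bar K\,[(1-\xi_2)+\xi_3]<\bar K$. Thus $D \le \bar K$ in both cases, which is the inequality (\ref{main}) for a single term $\sigma_f=|T_f w|^2$. For the sum, H\"older's inequality yields
\be
\frac{\sigma(E)}{\sqrt{1+X}} \le \sum_f \sigma_f(E-a)^\alpha \, \sigma_f(E+b)^\beta \le \sigma(E-a)^\alpha \, \sigma(E+b)^\beta~,
\ee
and Eq.(\ref{main}) is proved.

If the cross section at both $E-a$ and $E+b$ is at most half of $\sigma(E)$, then $X \ge 3$ and $a+b \ge 2\sqrt{ab} \ge \sqrt{3}\,\Gamma$. For $l=0$ and $q \to 0$ one has $|w|^2 \propto (E^2+\Gamma^2/4)^{-1/2}$. This shape saturates Eq.(\ref{main}) at $E=0$ for all $a=b$, and its width is exactly $\sqrt{3}\,\Gamma$. Statement ({\it i}) is thus complete.

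The same argument gives statement ({\it iii}). For a bound state with wave function $\phi \ge 0$ the amplitude is proportional to
\be
G(z)=\int \! d^3P \; \frac{\phi(\vec P-\vec q\,)}{P^2-M_1 z}~,
\ee
where a nonnegative production form factor may also be included. This function has a positive imaginary part, so Eqs.(\ref{D}) and (\ref{three}) apply to it, now with $\sigma \propto |G|^2$. Using only $0 \le \xi \le 1$, we get $D \le K_0+K_1+K_2$. The second derivative of $\log|x+iy|$ with respect to $x$ is at least $-1/(8y^2)$, whence $K_{1,2} \le X/16$. A drop to half height on both sides therefore requires $\log 2 \le 2D \le \log(1+X)+X/4$. This implies $X>0.68$ and $W>0.82\,\Gamma$.

We turn to the background. It can cancel the loop at a chosen energy, so that Eq.(\ref{main}) no longer holds, but it cannot change how fast the Argand trajectory of the amplitude turns. Let $d_\pm=w(z\pm\Delta)-w(z)$, and let $\Theta(z)=\arg(-d_+/d_-)$ be the angle between two consecutive chords of this trajectory. If $A=T_f\,w(z)+c_f$ is the amplitude at the central energy, minimization over $T_f$ at fixed $A$ gives
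\be
|A+T_f d_+|^2+|A+T_f d_-|^2 \ge |A|^2 \, \frac{|d_+-d_-|^2}{|d_+|^2+|d_-|^2} \ge |A|^2 \left[ 1+\min(0,\cos\Theta) \right].
\label{lsq}
\ee
Equation (\ref{bkg}) follows from this, after summation over $f$, once we show that
\be
|\Theta(E+iy)| \le 2 \arctan \frac{3\Delta}{2\Gamma}~.
\label{Theta}
\ee

To this end write $\Theta(z)=\varphi(z)-\varphi(z-\Delta)$, where $\varphi(z)=\arg[w(z+\Delta)-w(z)]$ is the continuous branch that vanishes as $z \to -\infty$. The chord never vanishes, because $w$ is one-to-one up to the boundary. It behaves as $z^{-3/2}$ at infinity, and its direction has a limit at the logarithmic singularities. Hence $\varphi$ and $\Theta$ are bounded harmonic functions. We claim that on the real axis
\be
0 \le \varphi(t) \le \frac{3\pi}{2}~, \qquad |\Theta(t)| \le \pi~.
\label{bdry}
\ee
For the two convex curves this is immediate: the direction of a chord lies between those of the tangents at its ends, and consecutive chords turn by an angle between 0 and $\pi$.

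For $0<l<q$, both $U$ and $V$ are nondecreasing at $t<t_\triangle$, while $U=0$ and $V$ decreases at $t>t_\triangle$. Thus $\varphi$ lies in $[0,\pi/2]$ if both ends of the chord precede $t_\triangle$. It lies in $[\pi/2,3\pi/2]$ if they enclose $t_\triangle$, and it equals $3\pi/2$ if both follow $t_\triangle$. The only configuration in which Eq.(\ref{bdry}) could fail is $t<t_\triangle<t+\Delta$ with $V(t+\Delta)<V(t)$. To treat it, write
\be
V(t)=\log \frac{|p+q+l| \; |p+q-l|}{M_1 \, |t-t_\triangle|}~.
\ee
For $x>0$ this gives $V(t_\triangle-x) \le V(t_\triangle+x)$, because $|t_\triangle-x| \le t_\triangle+x$. Taking $x=t+\Delta-t_\triangle$ and noting that $t-\Delta<t_\triangle-x$, we find $V(t-\Delta) \le V(t+\Delta)$. Therefore
\be
\varphi(t)-\pi = \arctan \frac{V(t)-V(t+\Delta)}{U(t)} \le \arctan \frac{V(t)-V(t-\Delta)}{U(t)-U(t-\Delta)} = \varphi(t-\Delta)~,
\ee
where the second arctangent is $\pi/2$ if its denominator vanishes. This proves Eq.(\ref{bdry}).

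The integral of $\Theta(t)$ over any interval is the difference of two integrals of $\varphi$ over intervals of length $\Delta$. Equation (\ref{bdry}) then gives
\be
\left| \int_{E-x}^{E+x} \Theta(t) \, dt \, \right| \le \pi \, \min \left( 2x, \, \frac{3\Delta}{2} \right).
\ee
The Poisson kernel $\Pi(x)=y/[\pi(x^2+y^2)]$ decreases for $x>0$, and so
\be
\begin{aligned}
|\Theta(E+iy)| &= \left| \int_0^\infty \! dx \, [-\Pi'(x)] \int_{E-x}^{E+x} \Theta(t) \, dt \, \right| \\
&\le 2\pi \int_0^{3\Delta/4} \Pi(x) \, dx = 2 \arctan \frac{3\Delta}{4y}~.
\end{aligned}
\ee
This is Eq.(\ref{Theta}), and statement ({\it ii}) is proved. We do not claim that the constant $4/3$ is optimal.

It remains to discuss what lies outside the framework. Suppose the forces have a finite range $R$. The radial wave function in Eq.(\ref{loop}) then differs from $e^{ilr}$ only at $r<R$. The resulting correction to the radial integral is independent of $E$, up to terms of order $|p|R^2$. The first-order range correction is therefore a background $c_f$, and it is covered by Eq.(\ref{bkg}), as is direct production of $Z_b \pi$. The higher orders are not covered. With $|p| \approx 300$--$400\,$MeV across the peak they need not be negligible, and for them we have only statement ({\it iii}).

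A smooth positive factor $h(E)$ in the cross section multiplies the limit (\ref{main}) by $h(E-a)^\alpha h(E+b)^\beta/h(E)$, which equals one for any exponential. The slope of the pion phase space thus drops out. For the $D$-wave factor $k^5$, with $k=362\,$MeV and $a=b=26\,$MeV, the remaining change is 2\%. When Eq.(\ref{bkg}) is used, such slopes should be divided out first. The neglected variation of $q$ inside the loop is 6--8\% of that of $p$; this is an estimate of the size of the correction, not a bound on it. We have also omitted the interference between overlapping $Z_b$ bands in the Dalitz plot, and the energy dependence of a second loop with $B_1 \bar B^*$. On the other hand, both inequalities survive convolution with any positive kernel, by H\"older's inequality and by linearity respectively. The beam energy spread therefore does not have to be unfolded.

With $\Gamma=30 \pm 4\,$MeV~\cite{lhcb} the limits ({\it i}) and ({\it ii}) are $52 \pm 7\,$MeV and $40 \pm 5\,$MeV. They exceed the reported width of the $\Upsilon(6S)$ by about 2.7 and 1.7 combined standard deviations, while the limit ({\it iii}), about 25\,MeV, is compatible with it. The comparison is only indicative, because the reported width is a Breit-Wigner parameter from fits with interfering amplitudes. The present data thus disfavor a purely kinematic peak with short-range rescattering, but do not exclude it. A direct test needs only three energies. For constant $C$, and with the c.m. energy in GeV as the argument, the two inequalities require respectively
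\be
\frac{\sqrt{\sigma(10.974)\,\sigma(11.026)}}{\sigma(11.000)} \ge 0.49~, \qquad
\frac{\sigma(10.980)+\sigma(11.020)}{2\,\sigma(11.000)} \ge 0.50~.
\label{test}
\ee
A Breit-Wigner peak of width 24\,MeV centered at 11.000\,GeV gives 0.18 and 0.26 for these ratios. If these values are confirmed, then in the absence of background the geometric mean of $|C|^2$ at $\pm 26\,$MeV must be smaller than its central value by a factor of at least 2.8. The $B_1 \bar B$ production vertex would then have a peak of its own, as it does if the $\Upsilon(6S)$ is a genuine pole.

To summarize, we have replaced the estimate of the triangle line shape for one model of the $Z_b(10610)$ by inequalities that hold for every contact rescattering amplitude. The peak in the total energy has a width of at least $\sqrt{3}\,\Gamma$, and this limit is sharp. With a constant coherent background a symmetric peak has a width of at least $4\Gamma/3$. The proofs do not use the values of the masses or of the pion momentum, so they apply to other nonrelativistic $S$-wave triangles as well, such as $D_1(2420) \bar D \to Z_c \, \pi$. At the $\Upsilon(6S)$ the triangle mechanism can enhance the $Z_b \pi$ yield, but within this framework it cannot by itself produce a peak 24\,MeV wide. A more precise scan between 10.97 and 11.03\,GeV would show whether the inequalities are violated.

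\end{document}
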